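\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ob}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{clm}{Claim}[thm]
\renewcommand{\theclm}{\thethm.\Alph{clm}}

\newcommand{\gt}{\gamma_t}
\newcommand{\gL}{\gamma_L}
\newcommand{\gLT}{\gamma_t^L}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Det}{{\rm Det}}
\newcommand{\smallqed}{{\tiny ($\Box$)}}
\newcommand{\claimproof}{\noindent\emph{Proof of claim.} }

\begin{document}

\title{Location and Cut-Rank in Twin-Free Graphs\\ and Symmetric Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $B$ of vertices of a graph is locating-dominating if the vertices outside $B$ have distinct nonempty neighborhoods in $B$. The cut-rank of $B$ is the rank of the submatrix of the adjacency matrix with columns in $B$ and rows outside $B$. We prove that every symmetric matrix, over any field, has a cut of maximum rank in which the columns are independent and two rows coincide only when the corresponding indices are twins. For graphs, such a cut can be found in polynomial time. Hence the location-domination number of a twin-free graph without isolated vertices is at most its maximum cut-rank, and so at most its matching number. It also follows that every twin-free edge-colored complete graph or finite metric space splits into two locating sets. The one-half conjecture of Garijo, Gonz\'alez and M\'arquez is a special case. We also determine, for odd $n\ge15$, the largest difference between the metric dimension and the determining number of a graph of order $n$, disproving the conjectured value. Finally, we answer negatively a question of Foucaud and Henning on locating-total domination.
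\end{abstract}

\section{Introduction}

The \emph{trace} of a vertex $v$ of a graph $G$ on a set $B\subseteq V(G)$ is $N(v)\cap B$. The set $B$ is \emph{locating} if the vertices outside $B$ have pairwise distinct traces. It is a \emph{locating-dominating set}, or LD-set, if moreover none of these traces is empty~\cite{slater}. A set on which every vertex of $G$ has a nonempty trace is a \emph{total dominating set}, and an \emph{LTD-set} if it is also locating. The minimum sizes of an LD-set, a total dominating set and an LTD-set are denoted by $\gL(G)$, $\gt(G)$ and $\gLT(G)$.

General upper bounds on $\gL$ are usually stated in terms of the order. We show that the rank of the cuts of $G$ gives a bound that is at least as strong, and can be exponentially stronger. For example, let $r\ge4$ be even, and join two nonzero vectors of $\F_2^r$ when their symplectic product is $1$. This regular twin-free graph has order $2^r-1$, and no cut has rank more than $r$ over $\F_2$. Our bound gives $\gL\le r$, and counting traces shows that this is the exact value.

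\medskip
\noindent\textbf{Definitions and notations.} Throughout, $M$ is a symmetric matrix with zero diagonal over a field $\F$, indexed by a set $V$ of $n$ \emph{vertices}. We write $M[A,B]$ for the submatrix with rows $A$ and columns $B$, and $M-Y$ for $M[V\setminus Y,V\setminus Y]$. The \emph{maximum cut-rank} of $M$ is
\[
\rho(M)=\max_{B\subseteq V}\ {\rm rank}\,M[V\setminus B,B].
\]
Distinct vertices $u,v$ are \emph{twins} if $M_{uw}=M_{vw}$ for all $w\notin\{u,v\}$, and $v$ is \emph{isolated} if its row is zero. For the adjacency matrix of a graph $G$, these are the usual notions of (open or closed) twins and of isolated vertices, and we write $\rho_\F(G)$ for $\rho(M)$. The matching number of $G$ is $\alpha'(G)$. We abbreviate $Y\cup\{x\}$ and $Y\setminus\{x\}$ to $Y+x$ and $Y-x$.

\medskip
\noindent\textbf{Conjectures and known results.} The following conjecture was made in~\cite{GGM} for large connected graphs, and in this form in~\cite{cubic,FHLS}.

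\begin{conj}\label{c:half}
If $G$ is a twin-free graph of order $n$ without isolated vertices, then $\gL(G)\le n/2$.
\end{conj}

It is known for bipartite graphs and graphs without $4$-cycles~\cite{GGM}, split and co-bipartite graphs~\cite{FHLS}, and cubic and subcubic graphs~\cite{cubic,CHL}. The best published general bound is $\lceil 5n/8\rceil$, due to Bousquet et al.~\cite{BCFJM}, who asked whether every twin-free graph splits into two locating sets. A partition into a dominating set and an LD-set is obtained in~\cite{CFHL}. For graphs without $4$-cycles the stronger inequality $\gL\le\alpha'$ holds~\cite{GGM}, and the problem of deciding which twin-free graphs satisfy it was raised in~\cite{cubic}.

Conjecture~\ref{c:half} arose from a question of Boutin~\cite{boutin}: by how much can the metric dimension $\dim(G)$ exceed the determining number $\Det(G)$? (Both are defined in Section~\ref{sec:dim}.)

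\begin{conj}[Garijo, Gonz\'alez, M\'arquez~\cite{GGM}]\label{c:dim}
For large $n$, the maxima of $\dim(G)-\Det(G)$ and of $\gL(G)-\Det(G)$ over connected graphs of order $n$ are $\lfloor n/2\rfloor-1$ and $\lfloor n/2\rfloor$, respectively.
\end{conj}

For LTD-sets, Foucaud and Henning~\cite{FH} proved that $\gLT\le 3n/4$ in twin-free graphs without isolated vertices, and asked whether minimum degree two implies $\gLT\le3n/5$.

\medskip
\noindent\textbf{Our results.} Our main theorem holds for arbitrary symmetric matrices, with or without twins.

\begin{thm}\label{t:main}
There is a set $B\subseteq V$ of size $\rho(M)$ such that, in $M[V\setminus B,B]$,
\begin{itemize}
\item[\rm(a)] the columns are linearly independent;
\item[\rm(b)] two rows are equal only if the corresponding vertices are twins in $M$;
\item[\rm(c)] a row is zero only if the corresponding vertex is isolated in $M$.
\end{itemize}
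\end{thm}

We prove it in Sections~\ref{sec:prelim}--\ref{sec:main}, and show there that $B$ can be found in polynomial time. In Section~\ref{sec:dim} we deduce that $\gL\le\rho_\F\le\alpha'$ for all twin-free graphs without isolated vertices, which settles the problems of~\cite{BCFJM,cubic} and Conjecture~\ref{c:half}. We also show that the second part of Conjecture~\ref{c:dim} is true and the first is false. Section~\ref{sec:deg} concerns LTD-sets and the minimum degree.

The proof treats the maximum cut-rank as a linear matroid parity problem. The generic skew-symmetric matrix that we use is due to Lov\'asz~\cite{lovasz}. Our blocks and flowers are modeled on the Gallai--Edmonds theorem and on Lov\'asz's theory of matroid matching (see~\cite{LP}), and the pairs $\hat z(v)$ below come from Bouchet's isotropic systems~\cite{bouchet}. Moving an unlocated vertex across a cut is the basic operation of~\cite{BCFJM}. We prove all the algebraic facts needed for Theorem~\ref{t:main}.

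\section{Preliminaries}\label{sec:prelim}

For a vector $z$ indexed by $V$, over $\F$ or an extension field, put $\hat z(v)=(z_v,(Mz)_v)$. For pairs $a,b$, put $\langle a,b\rangle=a_1b_2-a_2b_1$. Since $M$ is symmetric,
\begin{equation}\label{e:iso}
\sum_{v\in V}\langle\hat y(v),\hat z(v)\rangle=0\qquad\text{for all }y,z.
\end{equation}
For $B\subseteq V$, let $K_B=\{z\in\F^V:\hat z(b)=0\text{ for all }b\in B\}$. This is the space of linear dependencies among the rows of $M[V\setminus B,B]$. Call $B$ \emph{free} if the columns of this matrix are independent. Equivalently, $\dim K_B=n-2|B|$; that is, the $2|B|$ linear forms $\alpha_b(z)=z_b$ and $\beta_b(z)=(Mz)_b$, for $b\in B$, are independent. Independent columns of a cut form a free set, so the largest free sets have size $\rho=\rho(M)$. We call them \emph{bases}, and put $d=n-2\rho$.

Let $t_v$, $v\in V$, be indeterminates, let $T={\rm diag}(t_v)$, and write $t^B=\prod_{b\in B}t_b$. Let $K$ be the kernel of $X=TM-MT$ over $\F(t)$. We have
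\begin{equation}\label{e:X}
y^{\top}Xz=\sum_{v\in V}t_v\langle\hat y(v),\hat z(v)\rangle .
\end{equation}

Suppose that $d\ge1$. Put $\omega_B=\bigwedge_{b\in B}(\alpha_b\wedge\beta_b)$, and identify the top exterior power of the dual of $\F^V$ with $\F$. Given a wedge $f$ of $d-1$ linear forms and a set $B$ of size $\rho$, define $z_{B,f}\in\F^V$ by requiring that $g(z_{B,f})=g\wedge f\wedge\omega_B$ for every linear form $g$. Thus $z_{B,f}$ lies in $K_B$ and is annihilated by the forms in $f$. If it is nonzero, then $B$ is a basis and $z_{B,f}$ spans the space of vectors with these two properties. For a basis $B$, every vector of $K_B$ is a multiple of some $z_{B,f}$. Finally, put
\[
Z_f=\sum_{|B|=\rho}t^B z_{B,f}.
\]
Note that $\hat Z_f(v)$ does not involve $t_v$.

\begin{lem}\label{l:kernel}
We have $\dim K=d$, and if $d\ge1$, the vectors $Z_f$ span $K$. Moreover, $\langle\hat y(v),\hat z(v)\rangle=0$ for all $y,z\in K$ and $v\in V$.
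\end{lem}
\begin{proof}
Let $B$ be a basis. Setting $t=1$ on $B$ and $t=0$ elsewhere turns $X$ into a matrix of rank $2\rho$, so $\dim K\le d$.

Suppose that $d\ge1$. Let $y\in\F^V$, and let $g_v$ be the form $z\mapsto\langle\hat y(v),\hat z(v)\rangle$, which is the contraction of $\alpha_v\wedge\beta_v$ by $y$. By~(\ref{e:X}), the only possible monomials of $y^\top XZ_f$ are the $t^C$ with $|C|=\rho+1$, and the coefficient of $t^C$ is $\sum_{v\in C}g_v\wedge f\wedge\omega_{C-v}$. Up to sign, this is the wedge of $f$ with the contraction of $\omega_C$ by $y$. Since $C$ is not free, $\omega_C=0$. Hence $Z_f\in K$. The specialization above sends $Z_f$ to $z_{B,f}$, and these vectors span $K_B$. So $d$ of the $Z_f$ are independent.

For the last statement, differentiate $Xz=0$ with respect to $t_v$ and multiply on the left by $y^\top$. As $y^\top X=0$, this gives $y^\top(\partial X/\partial t_v)z=0$, which is the desired identity.
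\end{proof}

\begin{lem}\label{l:extend}
If $C$ is free and $B$ is a basis maximizing $|B\cap C|$, then $K_B\subseteq K_C$.
\end{lem}
\begin{proof}
Otherwise $d\ge1$, and some $z=z_{B,f}$ has $\hat z(c)\ne0$ for some $c\in C$. Since $C$ is free, there is $y\in\F^V$ such that $\hat y$ vanishes on $C-c$ and $\langle\hat y(c),\hat z(c)\rangle\neq0$. By Lemma~\ref{l:kernel} and~(\ref{e:X}),
\[
t_c\langle\hat y(c),\hat Z_f(c)\rangle=-\sum_{v\notin C}t_v\langle\hat y(v),\hat Z_f(v)\rangle .
\]
The left side contains the monomial $t_ct^B$, of degree $|B\cap C|+1$ in the variables indexed by $C$. By the choice of $B$, the right side has degree at most $|B\cap C|$ in these variables, a contradiction.
\end{proof}

\section{Flower systems}\label{sec:flowers}

This section contains the combinatorial part of the proof. Let $W\subseteq V$ be nonempty. For $p\in(\F^2)^W$, let $E(p)=\{v:p(v)\ne0\}$. Let the \emph{support} $S(p)$ be the set of vertices $v$ for which $p(v)$ has nonzero first coordinate, and let $D(p)=E(p)\setminus S(p)$. Given a subspace $U$ of $(\F^2)^W$, write $U(Y)=\{p\in U:E(p)\subseteq Y\}$.

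A \emph{flower system} on $W$ consists of such a subspace $U$ and a family $\cF$ of subsets of $W$, called \emph{flowers}, with the following properties.
\begin{itemize}
\item[(F1)] $\sum_{v\in W}\langle p(v),q(v)\rangle=0$ for all $p,q\in U$.
\item[(F2)] For each flower $F$, the space $U(F)$ is spanned by one nonzero vector $p_F$.
\item[(F3)] If $x\in E(p_F)$, then $F^x=(W\setminus F)+x$ is a flower, and $p_{F^x}(x)$ is a nonzero multiple of $p_F(x)$.
\item[(F4)] Every vertex of $W$ is in the support of some $p_F$.
\end{itemize}
We call the passage from $F$ to $F^x$ a \emph{move}. Note that $(F^x)^x=F$.

For any $x\in E(p_F)$, the space $U(W\setminus F)$ consists of the vectors of $U(F^x)$ that vanish at $x$, and so it is zero. Let $q_x$ be the multiple of $p_{F^x}$ that agrees with $p_F$ at $x$. The vector $q_x$ vanishes on $F-x$. Hence $p_F-\sum_xq_x\in U(W\setminus F)$, that is,
\begin{equation}\label{e:star}
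p_F=\sum_{x\in E(p_F)}q_x .
\end{equation}

For $u\in W$, define $\zeta_u\in(\F^2)^W$ by $\zeta_u(v)=(\delta_{uv},M_{uv})$. A flower $F$ is \emph{bad} if $D(p_F)\ne\emptyset$ and, in addition, either $|S(p_F)|\le1$ or $p_F$ is a multiple of some $\zeta_u-\zeta_v$.

\begin{thm}\label{t:flower}
Every flower system has a flower that is not bad.
\end{thm}
\begin{proof}
Suppose that all flowers are bad. Let $o$ be a new symbol. Given a symmetric matrix $L$ indexed by $W+o$ whose row $o$ is zero, put $\eta_u(v)=(\delta_{uv},L_{uv})$ for $u\in W+o$ and $v\in W$. Thus $\eta_o=0$. Write $[u,v]=\eta_u-\eta_v$. A combination $\sum c_u\eta_u$ with $\sum c_u=0$ determines its coefficients, as one sees from the first coordinates.

\begin{clm}\label{cl:A}
There are such a matrix $L$, a set $J\subseteq W+o$, and a nonempty family $\cG\subseteq\cF$ closed under moves, with the following properties: $[u,v]\in U$ for all $u,v\in J$, and for each $F\in\cG$ the vector $p_F$ is a multiple of $[u,v]$ for some distinct $u,v\in J$.
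\end{clm}
\claimproof
Form a graph $\Gamma_0$ on $W+o$, with an edge $uv$ whenever some $p_F$ has support $\{u,v\}$ and an edge $uo$ whenever some $p_F$ has support $\{u\}$.

Suppose first that $\Gamma_0$ is connected. Combining the vectors along a path from $u\in W$ to $o$, we find $\eta_u\in U$ whose first coordinates are $\delta_{uv}$. By (F1), the second coordinates of these vectors form a symmetric matrix, which we take as $L$. Applying (F1) with each $\eta_u$ also shows that a vector of $U$ with empty support is zero. So the vectors of $U$ are determined by their first coordinates, and we may take $J=W+o$ and $\cG=\cF$.

Otherwise, let $J$ be a component of $\Gamma_0$ not containing $o$, and let $L$ agree with $M$ on $W$. Let $\cG$ consist of the flowers $F$ for which $S(p_F)$ meets $J$. This family is nonempty by (F4). For $F\in\cG$, the vector $p_F$ is a multiple of some $[u,v]$ with $u,v\in J$, and the connectivity of $J$ gives $[u,v]\in U$ for all $u,v\in J$. It remains to check closure under moves. For $F\in\cG$, let $r$ be the sum of the terms $q_x$ in~(\ref{e:star}) with $F^x\notin\cG$. The support of $r$ avoids $J$. By~(\ref{e:star}), $r$ is also a combination of the $\eta_u$ with $u\in J$. Hence $r=0$. But any such term would give $r(x)=p_F(x)\ne0$, so there is none.~\smallqed

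\medskip
From now on we consider only flowers in $\cG$. If $p_F$ is a multiple of $[u,v]$, we call $\{u,v\}$ the \emph{pair} of $F$ and put $\varepsilon(F)=L_{uv}$. We write $D(F)$ for the nonempty set $D(p_F)$. If $u\ne o$ is in the pair of $F$, then by (F3) the pair of $F^u$ is $\{u,u^*\}$ for some $u^*\in(W\setminus F)+o$. We put $o^*=o$. For $w\in D(F)$, the pair $\pi_w$ of $F^w$ is contained in $(W\setminus F)+o$. The columns of $L$ indexed by its two elements differ in row $w$, and in no other row of $F$.

\begin{clm}\label{cl:B}
If $F$ has pair $\{u,v\}$, then $u^*\ne v^*$, and the pairs $\pi_w$, $w\in D(F)$, are the edges of a path from $u^*$ to $v^*$.
\end{clm}
\claimproof
Scale $p_F$ to be $[u,v]$. Then~(\ref{e:star}) gives
\[
\sum_{w\in D(F)}q_w=[u,v]-[u,u^*]+[v,v^*]=[u^*,v^*].
\]
The vectors $q_w$ are independent, since $q_w$ is the only one that is nonzero at $w$. So the pairs $\pi_w$ are the edges of a nonempty forest. Each leaf of this forest has a nonzero coefficient in the sum, and hence is $u^*$ or $v^*$.~\smallqed

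\medskip
We call this the \emph{path of $F$}, and $w$ the \emph{label} of $\pi_w$.

\begin{clm}\label{cl:C}
Moves do not change $\varepsilon$.
\end{clm}
\claimproof
Let $F$ have pair $\{u,v\}$. If $u\ne o$, then $[u,u^*]$ and $[u,v]$ agree at $u$ by (F3). Thus $\varepsilon(F^u)=L_{uu^*}=L_{uv}=\varepsilon(F)$. Since $u\in F\setminus D(F)$, the row $u$ of $L$ is constant along the path of $F$. So $L_{uc}=\varepsilon(F)$ for every vertex $c$ of this path. This also holds if $u=o$, as both sides are then zero.

Now let $w\in D(F)$ and $c\in\pi_w$. The pair $\{u,v\}$ is an edge of the path of $F^w$. Applying the last identity to $F^w$ and to $F$ gives $\varepsilon(F^w)=L_{cu}=\varepsilon(F)$.~\smallqed

\begin{clm}\label{cl:D}
If $F$ has pair $\{x,y\}\subseteq W$, then $D(F^x)\cap D(F^y)=\emptyset$.
\end{clm}
\claimproof
Let $A=W\setminus F$, and suppose that $w\in D(F^x)\cap D(F^y)$. Then $w\in A$. Choose $\lambda\ne0$ so that $s=[x,x^*]-\lambda[y,y^*]$ vanishes at $w$. Thus $s\in U(A+x+y-w)$. The elements $x,x^*,y,y^*$ are distinct by Claim~\ref{cl:B}.

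Consider the flowers $F_1=(F^x)^w=F-x+w$ and $F_2=(F^y)^w=F-y+w$, and let $q=p_{F_1}$. If $y\in E(q)$, then $F_1^y=A+x+y-w$ is a flower whose vector is a multiple of $s$. This is impossible, since $s$ has four nonzero coefficients. Hence $E(q)\subseteq F-x-y+w$, and $q$ also spans $U(F_2)$.

The edge labeled $w$ in the path of $F_1$ is $\{x,x^*\}$. Either $x$ lies on a second edge of this path, or $x=c^*$ for an element $c\ne o$ of the pair of $F_1$. In both cases there is $a\in E(q)-w$ such that $F_1^a$ has a pair of the form $\{x,x'\}$. So $[x,x']\in U(A+x-w+a)$. By Claim~\ref{cl:C}, $L_{xx'}=L_{xx^*}$, and hence $[x,x']$ and $s$ agree at $x$. Therefore
\[
s-[x,x']=[x',x^*]-\lambda[y,y^*]\ \in\ U(A+y-w+a)=U(F_2^a).
\]
Since $F_2^a\in\cG$, this vector has at most two nonzero coefficients.

However, $[x,x']$ and $[x,y]$ vanish at $w$, so $L_{wx'}=L_{wx}=L_{wy}$. By the choice of $w$, both $L_{wx^*}$ and $L_{wy^*}$ differ from this value. Hence $x'\notin\{x^*,y^*\}$. Also $x'\ne y$, because $a\ne y$. So $x',x^*,y,y^*$ are distinct, a contradiction.~\smallqed

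\medskip
Choose $F_0\in\cG$, with $o$ in its pair if possible. Write this pair as $\{x_0,x_1\}$, where $x_1\ne o$. As long as $x_{i+1}\ne o$, let $F_{i+1}=F_i^{x_{i+1}}$, and let $\{x_{i+1},x_{i+2}\}$ be its pair. Put $B_i=W\setminus F_i$.

Let $H_i$ be the submatrix of $L$ between $B_i$ and $B_{i+1}$, where the set with even index gives the columns. We have $B_{i+2}=B_i+x_{i+1}-x_{i+2}$, and the rows $x_{i+1}$ and $x_{i+2}$ of $L$ agree on $B_{i+1}$. So $H_{i+1}$ arises from $H_i$ by renaming $x_{i+2}$ as $x_{i+1}$. We identify all these matrices with a single matrix $H$, to which we append a zero column $o$. Renaming preserves membership in $J$. Let $\Gamma$ be the graph on the columns of $H$ that belong to $J$, in which two columns are adjacent if they differ in exactly one row. That row is the label of the edge.

\begin{clm}\label{cl:E}
The graph $\Gamma$ is a forest.
\end{clm}
\claimproof
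We work in $H_0$. Suppose that distinct edges $bb'$ and $cc'$ have the same label. Then some nonzero combination of $[b,b']$ and $[c,c']$ vanishes on $B_1$, and so lies in $U(F_1)$. Its support does not contain $x_1$, whereas that of $p_{F_1}$ does, a contradiction. So the labels are distinct. But a cycle of $\Gamma$ cannot use a label exactly once.~\smallqed

\medskip
For even $i$, the path $P_i$ of $F_i$ is a path in $\Gamma$ with at least one edge. Whenever $F_{i+2}$ exists, $P_i$ ends at $x_{i+2}$ and $P_{i+2}$ starts at $x_{i+1}$, and these are the same column of $H$. The labels of both paths lie in $B_{i+1}$, and they are disjoint by Claim~\ref{cl:D} applied to $F_{i+1}$. Thus $P_0P_2P_4\cdots$ is a walk in $\Gamma$ that never traverses an edge twice in succession. By Claim~\ref{cl:E}, it is a path.

In particular, the sequence of flowers is finite, so $x_j=o$ for some $j\ge2$. By the choice of $F_0$, we then have $x_0=o$, and $P_0$ starts at $o$. The last of the paths is $P_{j-2}$ if $j$ is even and $P_{j-1}$ if $j$ is odd, and in both cases it ends at $o$. This contradiction completes the proof of Theorem~\ref{t:flower}.
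\end{proof}

\section{A general upper bound in terms of the cut-rank}\label{sec:main}

Call a vertex $v$ \emph{essential} if $z_v=0$ for every basis $B$ and every $z\in K_B$. When there is no essential vertex, the spaces $K_B$ are controlled by independent flower systems.

\begin{lem}\label{l:blocks}
Suppose that $V\ne\emptyset$ and that no vertex is essential. Then $V$ can be partitioned into \emph{blocks}, each carrying a flower system, so that the following holds. Choose any flower $F_W$ in each block $W$, and let $B$ be a basis having as many vertices as possible in $C=\bigcup_W(W\setminus F_W)$. Then $\hat z|_W$ is a multiple of $p_{F_W}$ for every $z\in K_B$ and every block $W$.
\end{lem}
\begin{proof}
We have $d\ge1$, and for each $v$ some $Z_f$ has a nonzero entry at $v$. By Lemma~\ref{l:kernel}, the map $z\mapsto\hat z(v)$ therefore has rank one on $K$. Its kernel $K^v$ is the hyperplane $z_v=0$ of $K$. We put $u$ and $v$ in the same block if $K^u=K^v$.

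Fix a block $W$. The image of $K$ under $z\mapsto\hat z|_W$ is one-dimensional. Let it be spanned by a vector $p$ whose entries are polynomials with no common factor. The first coordinate of each $p(v)$ is nonzero. For every $f$ we have
\begin{equation}\label{e:factor}
\hat Z_f|_W=Q_f\,p
\end{equation}
for a polynomial $Q_f$, and some $Q_f$ is nonzero. Hence $p$ and the $Q_f$ are homogeneous and have degree at most one in each variable. For $v\in W$, comparing the entries at $v$ shows that neither $p(v)$ nor any $Q_f$ involves $t_v$.

Next, $p$ involves no variable $t_y$ with $y\notin W$. Indeed, there is a polynomial vector $z\in K^y$ with $\hat z|_W\ne0$. By~(\ref{e:X}), the conditions $\hat z(y)=0$ and $Xz=0$ are equivalent to a linear system that does not involve $t_y$. So each coefficient of $z$, viewed as a polynomial in $t_y$, lies in $K$. One of these coefficients yields a nonzero polynomial multiple of $p$ that does not involve $t_y$, as required.

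We may thus write $p=\sum_{F\subseteq W}t^{W\setminus F}p_F$, where $p_F\in(\F^2)^W$ vanishes outside $F$. Let the flowers be the sets $F$ with $p_F\ne0$, and let $U$ be the span of the $p_F$. All flowers have the same size, and (F4) holds. We check the other properties using a fixed $f$ with $Q_f\ne0$.

\smallskip
(F1) Let $Z'$ be obtained from $Z_f$ by replacing the variables $t_v$, $v\in W$, with new variables $t'_v$. On every other block, $\hat Z_f$ and $\hat Z'$ are multiples of the same vector. Hence~(\ref{e:iso}) gives $\sum_{v\in W}\langle p(v),p'(v)\rangle=0$, where $p'$ is $p$ in the new variables. Comparing coefficients gives (F1).

\smallskip
(F2) Let $t^{B_0}$ be a monomial of $Q_f$, with coefficient $\mu\ne0$. For each flower $F$, put $y_F=z_{B_0\cup(W\setminus F),f}$. By~(\ref{e:factor}), $\hat y_F|_W=\mu p_F$. Any $q\in U(F)$ equals $\hat y|_W$ for a combination $y$ of the vectors $y_{F'}$. This $y$ is annihilated by the forms in $f$, and $\hat y$ vanishes on $B_0\cup(W\setminus F)$. Since $y_F\neq0$, the vector $y$ is a multiple of $y_F$.

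\smallskip
(F3) Let a bar denote the substitution of $1/t_v$ for every $t_v$. If $z\in K$, then $MTz=TMz$. It follows that $\overline X\,Tz=0$ and that $\widehat{Tz}(v)=t_v\hat z(v)$. Hence there is $c\in\F(t)$ such that $t_vp(v)=c\,\overline{p(v)}$ for all $v\in W$. In the ring of Laurent polynomials, the entries of $(t_vp(v))_{v\in W}$ have no common factor, and neither do those of $\overline p$. So $c$ is a unit of this ring, that is, a monomial. As $p(v)$ does not involve $t_v$, the exponent of $t_v$ in $c$ is $1$ for each $v\in W$. Thus $c=\gamma t^W$ for some nonzero $\gamma\in\F$. Comparing coefficients gives $p_F(v)=\gamma\,p_{(W\setminus F)+v}(v)$ for $v\in F$, which is (F3).

\smallskip
Finally, let $B$ be as in the statement, and suppose that some $z=z_{B,f}$ has $\hat z|_W\ne0$. By~(\ref{e:factor}), $t^{B\setminus W}$ is a monomial of $Q_f$, the set $W\setminus B$ is a flower, and $\hat z|_W$ is a multiple of $p_{W\setminus B}$. Again by~(\ref{e:factor}), the set $B'=(B\setminus W)\cup(W\setminus F_W)$ has $z_{B',f}\ne0$, so it is a basis. Since $|B\cap W|=|W\setminus F_W|$, the maximality of $|B\cap C|$ forces $W\setminus B=F_W$.
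\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $e_u$ denote the unit vector at $u$. Call $z$ \emph{simple} if $z=e_u$ or $z=e_u-e_v$ with $u\ne v$. Say that $w$ \emph{detects} $z$ if $z_w=0$ and $(Mz)_w\ne0$. We must find a basis $B$ such that no vertex detects a simple vector of $K_B$. We use induction on $n$, the case $n=0$ being trivial.

Suppose first that some vertex $v$ is essential. Let $B'$ be a basis of $M-v$ given by induction. Let $K'$ be the corresponding space of dependencies, regarded as a space of vectors with $z_v=0$. If $(Mz)_v=0$ for all $z\in K'$, put $C=B'$. Otherwise put $C=B'+v$; in this case $K_C$ is a hyperplane of $K'$, and so has dimension $n-2|C|$. In both cases $C$ is free in $M$, and every $z\in K_C$ with $z_v=0$ lies in $K'$ and satisfies $(Mz)_v=0$.

By Lemma~\ref{l:extend}, there is a basis $B$ with $K_B\subseteq K_C$. Let $z\in K_B$ be simple. Since $v$ is essential, $z_v=0$. So $v$ does not detect $z$. As $z\in K'$, no other vertex does either.

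Now suppose that no vertex is essential. By Theorem~\ref{t:flower}, we may choose in each block $W$ a flower $F_W$ that is not bad. Let $B$ be the basis given by Lemma~\ref{l:blocks}. Suppose that $w$ detects a simple vector $z\in K_B$, and let $W$ be the block of $w$. Then $\hat z|_W$ is a nonzero multiple of $p_{F_W}$, and $w\in D(p_{F_W})$. Either $z$ has at most one nonzero entry in $W$, or $\hat z|_W=\zeta_u-\zeta_v$ for some $u,v\in W$. So $F_W$ is bad, a contradiction.
\end{proof}

The proof is effective. We use the theorem of Iwata and Kobayashi~\cite{IK}: given weighted pairs of vectors over a fixed finite field, a maximum-weight set of pairs whose union is independent can be found in polynomial time.

\begin{thm}\label{t:algo}
Over a fixed finite field, the set $B$ of Theorem~\ref{t:main} can be found in polynomial time.
\end{thm}
\begin{proof}
Give the pair $\{\alpha_v,\beta_v\}$ weight $n+2$ if $v\in C$, and $n+1$ otherwise. The cited algorithm then finds a basis maximizing $|B\cap C|$, as required in Lemmas~\ref{l:extend} and~\ref{l:blocks}. In particular, it computes $\rho$.

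The matrix $X$ is skew-symmetric and has rank $2\rho$. Deleting the rows and columns in a set $Y$ preserves its rank exactly when the coordinates in $Y$ are independent on $K$. Hence $v$ is essential if and only if $\rho(M-v)<\rho(M)$. When no vertex is essential, $u$ and $v$ lie in different blocks if and only if $\rho(M-\{u,v\})=\rho(M)$. So it remains to find, in a given block $W$, a flower that is not bad.

For $v\in W$, a basis of $M-v$ is a basis $B$ of $M$ for which some $z_{B,f}$ is nonzero at $v$. This gives a flower $W\setminus B$ whose vector has $v$ in its support. Using this $f$ and $B_0=B\setminus W$, as in the proof of (F2), we can compute any $p_F$ by linear algebra.

We keep a list of flowers, initially one for each $v\in W$, and stop as soon as we meet a flower that is not bad. Construct $\Gamma_0$, $J$ and $L$ as in Claim~\ref{cl:A}, using the listed flowers only, and start the sequence $F_0,F_1,\ldots$ at a listed flower as in the proof of Theorem~\ref{t:flower}. Inspect all flowers within four moves of those among $F_0,\ldots,F_{2n}$ that are defined. There are polynomially many, and that proof reaches its contradiction without using any others. So either one of them is not bad, or one of them gives a new edge of $\Gamma_0$ leaving $J$. In the latter case we add it to the list and start again. Each restart merges two components of $\Gamma_0$, so there are at most $n$ restarts.
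\end{proof}

\section{Location-domination and metric dimension}\label{sec:dim}

\begin{cor}\label{c:LD}
Let $G$ be a twin-free graph of order $n$ without isolated vertices, and let $\F$ be any field. Then $V(G)$ can be partitioned into two LD-sets, one of which has size $\rho_\F(G)$. In particular,
\[
\gL(G)\le\rho_\F(G)\le\alpha'(G)\le n/2 .
\]
For $\F=\F_2$, such a partition can be found in polynomial time.
\end{cor}
\begin{proof}
Apply Theorems~\ref{t:main} and~\ref{t:algo} to the adjacency matrix. By (b) and (c), $B$ is an LD-set. By (a), the columns are distinct and nonzero, so $V(G)\setminus B$ is an LD-set too. Finally, a nonzero term in the determinant of a nonsingular $|B|\times|B|$ submatrix of the cut gives a matching of size $|B|$.
\end{proof}

Let $c$ be any symmetric function on the pairs of distinct elements of a finite set $V$, such as an edge-coloring of a complete graph or a metric. A set $B$ is \emph{locating} for $c$ if any distinct $u,v\notin B$ have $c(u,b)\ne c(v,b)$ for some $b\in B$. For a metric, these are the \emph{resolving sets}. Labeling the values of $c$ by distinct real numbers, the same argument gives the following.

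\begin{cor}
If $c$ has no twins, then $V$ can be partitioned into two locating sets. In particular, a twin-free metric space on $n$ points has a resolving set of size at most $n/2$.
\end{cor}

For a connected graph $G$, the \emph{metric dimension} $\dim(G)$ is the minimum size of a resolving set for the graph distance. The \emph{determining number} $\Det(G)$ is the minimum size of a set that is fixed pointwise by no automorphism other than the identity. Every LD-set is resolving. It is shown in~\cite{GGM} that, for $n\ge14$, the two values in Conjecture~\ref{c:dim} are lower bounds.

\begin{thm}
Let $n\ge14$. Over connected graphs $G$ of order $n$, the maximum of $\gL(G)-\Det(G)$ is $\lfloor n/2\rfloor$. The maximum of $\dim(G)-\Det(G)$ is $\lfloor n/2\rfloor$ if $n$ is odd, and is $n/2-1$ or $n/2$ if $n$ is even.
\end{thm}
\begin{proof}
Being equal or twins is an equivalence relation on $V(G)$. Let it have $n-\tau$ classes. Transposing two twins is an automorphism, so $\Det(G)\ge\tau$. Take $B$ from Theorem~\ref{t:main}, and add to it all but one of the remaining vertices of each class. The result is an LD-set, so
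\[
\dim(G)\le\gL(G)\le\lfloor n/2\rfloor+\tau\le\lfloor n/2\rfloor+\Det(G).
\]

It remains to give a construction for $n=2m+1$, where $m\ge7$. Take a tree of order $m$ with no nontrivial automorphism, attach a new leaf to each of its vertices, and add an isolated vertex $z$. Let $G$ be the complement of this graph. Then $\Det(G)=0$. Since $z$ is universal in $G$, the resolving sets of $G$ are its locating sets. Consider the $m+1$ disjoint sets given by $\{z\}$ and the $m$ pendant edges. If a set $B$ misses one of them, then $z$ or the corresponding leaf lies outside $B$ and is adjacent in $G$ to all of $B$. So a locating set misses at most one of them, and $\dim(G)\ge m$.
\end{proof}

\section{Graphs with given minimum degree}\label{sec:deg}

We now return to the LTD-sets studied in~\cite{FH}.

\subsection{Minimum degree two}

The bound $3n/5$ asked for in~\cite{FH} fails, and so does every ratio below $2/3$.

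\begin{ob}
For every $k\ge2$, there is a connected twin-free graph $G$ of order $3k+2$, minimum degree $2$ and girth $8$ with $\gLT(G)\ge2k-2$.
\end{ob}
\begin{proof}
Join two vertices $h$ and $h'$ by $k$ internally disjoint paths $ha_ic_ib_ih'$, and let $B$ be an LTD-set. To dominate $c_i$, it must contain $a_i$ or $b_i$. If $B\cap\{a_i,c_i,b_i\}=\{a_i\}$, then $b_i$ has trace $\{h'\}$, so this happens for at most one $i$. By symmetry, $B$ contains at least two internal vertices of all but at most two of the paths, and at least one of each path.
\end{proof}

\subsection{Large minimum degree}

Theorem~\ref{t:main} allows twins, so we may apply it after deleting a total dominating set. Recall that $\gt(G)\le\frac{1+\ln\delta}{\delta}\,n$ for graphs of minimum degree $\delta\ge1$~\cite{HY}.

\begin{cor}\label{c:LTD}
If $G$ is a twin-free graph of order $n$ and minimum degree $\delta\ge1$, then
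\[
\gLT(G)\le\frac{n+\gt(G)}2\le\left(\frac12+\frac{1+\ln\delta}{2\delta}\right)n .
\]
\end{cor}
\begin{proof}
Let $S$ be a minimum total dominating set, and let $B$ be given by Theorem~\ref{t:main} for $G-S$. Then $|B|\le(n-|S|)/2$. Two vertices outside $S\cup B$ with the same trace on $B$ are twins in $G-S$, and so have different traces on $S$. Hence $S\cup B$ is an LTD-set.
\end{proof}

In particular, $\gLT(G)\le3n/5$ does hold when $\delta\ge20$. The constant $1/2$ cannot be lowered, however large $\delta$ is. Indeed, the complete join of $n/4$ copies of $P_4$ is twin-free and has minimum degree $n-3$. Each of its locating sets contains two vertices of every copy, since otherwise three vertices of that copy would share at most two traces.

\section{Conclusion}

We have shown that, in every symmetric matrix, some cut of maximum rank separates all the pairs that can be separated. For twin-free graphs this bounds the location-domination number by the maximum cut-rank and by the matching number, and the proof gives a polynomial-time algorithm.

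We did not determine the maximum of $\dim-\Det$ for even $n$, where two values remain possible. Nor could we remove the error term in Corollary~\ref{c:LTD}. Henning and L\"owenstein~\cite{HL} conjectured that $\gLT\le n/2$ for connected cubic graphs, with two exceptions. Does this bound hold for every twin-free graph of minimum degree at least three?

\end{document}
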